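\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathfrak{C}}

\begin{document}
\title{On Hopf algebras of relations among multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric sums of multiple zeta values are polynomials in Riemann zeta
values, and symmetric sums of finite multiple zeta values vanish. The
symmetric sums form a Hopf algebra of subexponential growth. We show that,
for each of the two properties, the largest Hopf algebra having it grows
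exponentially. For the shuffle product, we construct a Hopf algebra of
dimension at least $(11/6)^{k}$ in weight $k$ all of whose values are
polynomials in $\pi^{2}$ and $\zeta(3)$.
\end{abstract}

\maketitle

\section{Introduction}

Hoffman \cite{Hof92,Hof15} evaluated the symmetric sums of the multiple zeta
values (MZVs)
\[
\zeta(k_{1},\dots,k_{r})\coloneqq\sum_{0<m_{1}<\cdots<m_{r}}
\frac{1}{m_{1}^{k_{1}}\cdots m_{r}^{k_{r}}}\in\R\qquad(k_{r}>1)
\]
and of the sums that are now called finite MZVs,
\[
\zeta_{\A}(k_{1},\dots,k_{r})\coloneqq
\Biggl(\sum_{0<m_{1}<\cdots<m_{r}<p}
\frac{1}{m_{1}^{k_{1}}\cdots m_{r}^{k_{r}}}\bmod p\Biggr)_{p}
\in\A\coloneqq\prod_{p}\mathbb{F}_{p}\Big/\bigoplus_{p}\mathbb{F}_{p}.
\]
The former are polynomials in Riemann zeta values, and the latter are zero.
These evaluations are unusually stable: when a symmetric sum is cut into two
pieces, the pieces are again symmetric sums.

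One way to study the relations among MZVs is to single out those that survive
some operation. Hirose, Murahara, and Onozuka \cite{HMO} did so for Igarashi's
deformation by a parameter, and found that exactly the linear part of the
Kawashima relation survives. Here the operation is cutting, and we ask how
large a family of evaluations that is stable under it can be.

Put $\HH\coloneqq\Q\langle x,y\rangle$, $z_{k}\coloneqq yx^{k-1}$, and
$\HH^{1}\coloneqq\Q+y\HH$. These spaces are graded by the length of words,
called the weight, and a subscript $k$ indicates the part of weight $k$. The
space $\HH^{1}$ is a Hopf algebra for the harmonic product $\ast$ and the
coproduct $\Delta_{\ast}$ given by
\begin{align*}
&1\ast u=u\ast1=u,\\
&z_{k}u\ast z_{l}v\coloneqq z_{k}(u\ast z_{l}v)+z_{l}(z_{k}u\ast v)
+z_{k+l}(u\ast v),\\
&\Delta_{\ast}(z_{k_{1}}\cdots z_{k_{r}})\coloneqq\sum_{i=0}^{r}
z_{k_{1}}\cdots z_{k_{i}}\otimes z_{k_{i+1}}\cdots z_{k_{r}}.
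\end{align*}
It is the Hopf algebra of quasisymmetric functions. The symmetric sums span a
Hopf subalgebra whose dimension in weight $k$ is the number of partitions of
$k$, which is $e^{O(\sqrt{k})}$.

Let $Z_{\A}\colon(\HH^{1},\ast)\to\A$ be the homomorphism that sends
$z_{k_{1}}\cdots z_{k_{r}}$ to $\zeta_{\A}(k_{1},\dots,k_{r})$. Let $\CC^{\A}$
be the largest graded subcoalgebra of $\HH^{1}$ on which $Z_{\A}$ vanishes in
every positive weight. Each of its elements of positive weight is thus a linear
relation among finite MZVs. Writing $\preceq$ for coefficientwise inequality,
we have the following bounds.

\begin{thm}\label{thm:finite}
The space $\CC^{\A}$ is a Hopf subalgebra of $\HH^{1}$, and
\[
\frac{(1-t)(1-t^{2}-t^{3})}{(1-t-t^{2})^{2}}
\ \preceq\ \sum_{k\ge0}(\dim\CC_{k}^{\A})\,t^{k}
\ \preceq\ \frac{1-t}{1-2t+t^{3}-t^{4}}.
\]
In particular,
$k\bigl(\tfrac{1+\sqrt5}{2}\bigr)^{k}\ll\dim\CC_{k}^{\A}\ll1.87^{k}$.
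\end{thm}

Next, let $Z_{\ast}\colon(\HH^{1},\ast)\to\R$ be the homomorphism with
$Z_{\ast}(y)=0$ and
$Z_{\ast}(z_{k_{1}}\cdots z_{k_{r}})=\zeta(k_{1},\dots,k_{r})$ for $k_{r}>1$.
For a $\Q$-subalgebra $R$ of $\R$, let $\CC^{\ast}(R)$ be the largest graded
subcoalgebra of $\HH^{1}$ that $Z_{\ast}$ maps into $R$.

\begin{thm}\label{thm:harmonic}
For $R=\Q[\zeta(2),\zeta(3),\zeta(4),\dots]$, the space $\CC^{\ast}(R)$ is a
Hopf subalgebra of $\HH^{1}$, and
\[
\dim\CC^{\ast}(R)_{k}\ge0.49\cdot1.96^{k}\qquad(k\ge0).
\]
\end{thm}

For comparison, $\dim\HH_{k}^{1}=2^{k-1}$ for $k\ge1$.

Our last result concerns iterated integrals. We regard $\HH$ as a Hopf algebra
for the shuffle product $\shuffle$ and the coproduct
$w\mapsto\sum_{uv=w}u\otimes v$, which cuts a word at every position. Let
$Z_{\shuffle}\colon(\HH,\shuffle)\to\R$ be the homomorphism that agrees with
$Z_{\ast}$ on $y\HH x$ and sends $x$ and $y$ to $0$. Let $\CC^{\shuffle}(R)$ be
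the largest graded subcoalgebra of $\HH$ that $Z_{\shuffle}$ maps into $R$. By
the composition formula for paths, the multiple polylogarithms attached to its
elements have expansions at $z=1$, in powers of $1-z$ and $\log(1-z)$, with all
coefficients in $R$.

\begin{thm}\label{thm:shuffle}
The space $\CC^{\shuffle}(R)$ is a Hopf subalgebra of $\HH$ for every $R$.
\begin{enumerate}
\item We have $\dim\CC^{\shuffle}(\Q[\pi^{2},\zeta(3)])_{k}\ge(11/6)^{k}$ for
all $k\ge0$.
\item For every $c\in(1,2)$, there is an algebra $R$, generated by finitely
many MZVs, such that $\dim\CC^{\shuffle}(R)_{k}\ge c^{k}$ for all $k\ge0$.
\end{enumerate}
\end{thm}

The obvious example for (1), the algebra generated by the words of weight at
most four, has polynomial growth. Brown \cite{Bro12} proved that the motivic
Galois group acts faithfully on the unipotent fundamental group of
$\mathbb{P}^{1}\setminus\{0,1,\infty\}$. In contrast, the proof of (1) produces
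a stable quotient of exponential growth on which the motivic Lie algebra acts
through its one-dimensional quotient of weight three.

These theorems fall short of the central problem, which is to determine all
relations among MZVs. They prove no new case of the conjectures of Kawashima
and Zagier, and they do not give the exact dimensions of the three Hopf
algebras. The main tool is the classical inequality of Golod and Shafarevich
\cite{GS64}. The idea that one can impose infinitely many deep relations and
still keep a large quotient is familiar from class field towers; see
\cite{HMR21}. The largest subcoalgebra on which two characters agree was
introduced by Aguiar, Bergeron, and Sottile \cite{ABS06}.

\section{Proofs of the main theorems}

The graded dual of the coalgebra $\HH^{1}$ is the free algebra
$W\coloneqq\Q\langle Y_{1},Y_{2},\dots\rangle$, where the monomial
$Y_{k_{1}}\cdots Y_{k_{r}}$ is dual to $z_{k_{1}}\cdots z_{k_{r}}$. In the same
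way, the graded dual of $\HH$ is $U\coloneqq\Q\langle X,Y\rangle$. We write
$\langle\ ,\ \rangle$ for both pairings and $\perp$ for annihilators.

\begin{lem}\label{lem:dual}
Let $(\mathfrak{B},T)$ be $(\HH^{1},W)$ or $(\HH,U)$, and let $K$ be a graded
subalgebra of the Hopf algebra $\mathfrak{B}$. Let $J$ be the two-sided ideal
of $T$ generated by $K^{\perp}$. Then $J^{\perp}$ is the largest graded
subcoalgebra contained in $K$, and it is a Hopf subalgebra.
\end{lem}

\begin{proof}
A graded subspace $C$ is a subcoalgebra exactly when $C^{\perp}$ is a two-sided
ideal, and $C\subset K$ exactly when $C^{\perp}\supset K^{\perp}$. This gives
the first assertion. The products of two elements of $J^{\perp}$ span a graded
subcoalgebra of $K$, so they lie in $J^{\perp}$. Hence $J^{\perp}$ is a
connected graded subbialgebra, and therefore a Hopf subalgebra.
\end{proof}

Take for $K$ the span of the homogeneous elements whose values satisfy the
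required condition. Then Lemma \ref{lem:dual} shows that $\CC^{\A}$,
$\CC^{\ast}(R)$, and $\CC^{\shuffle}(R)$ are Hopf subalgebras. It remains to
estimate their dimensions. We recall the Golod--Shafarevich inequality together
with its short proof.

\begin{lem}\label{lem:GS}
Let $T$ be $W$ or $U$, and let $g_{j}$ be the number of its generators of
weight $j$. Let $J$ be the two-sided ideal generated by a graded subspace
$E=\bigoplus_{j\ge1}E_{j}$ with $\dim E_{j}\le r_{j}$, and put
$a_{k}\coloneqq\dim(T/J)_{k}$. Then $a_{0}=1$ and
\begin{equation}\label{eq:GS}
a_{k}\ge\sum_{j=1}^{k}(g_{j}-r_{j})a_{k-j}\qquad(k\ge1).
\end{equation}
Suppose further that $t\in(1/2,1)$ satisfies
\begin{equation}\label{eq:small}
\sum_{j\ge1}r_{j}t^{j}\le2t-1.
\end{equation}
Then $a_{k}\ge t^{-k}$ if $T=U$, and $a_{k}\ge(1-t)t^{-k}$ if $T=W$.
\end{lem}

\begin{proof}
Let $V$ be the span of the generators. The part of $T$ of positive weight is
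$T_{+}=TV\cong T\otimes V$, so $T_{+}/JV\cong(T/J)\otimes V$. Since $J=JV+TE$
and $JE\subset JV$, multiplication induces an exact sequence
\[
(T/J)\otimes E\longrightarrow(T/J)\otimes V\longrightarrow T_{+}/J
\longrightarrow0.
\]
Taking dimensions in weight $k$ gives \eqref{eq:GS}.

Put $b_{k}\coloneqq a_{k}$ if $T=U$, and $b_{k}\coloneqq a_{0}+\cdots+a_{k}$ if
$T=W$. In both cases, \eqref{eq:GS} and $a_{i}\le b_{i}$ imply
\[
b_{k}\ge2b_{k-1}-\sum_{j=1}^{k}r_{j}b_{k-j}.
\]
We show $b_{k}\ge b_{k-1}/t$ by induction on $k$. The induction hypothesis
gives $b_{k-j}\le t^{j-1}b_{k-1}$ for $1\le j\le k$. Hence, by
\eqref{eq:small},
\[
b_{k}\ge\Bigl(2-\frac{2t-1}{t}\Bigr)b_{k-1}=\frac{b_{k-1}}{t}.
\]
Thus $b_{k}\ge t^{-k}$. For $T=W$ and $k\ge1$, we also obtain
$a_{k}=b_{k}-b_{k-1}\ge(1-t)b_{k}$.
\end{proof}

Define $d_{k}$ by $\sum_{k\ge0}d_{k}t^{k}=1/(1-t^{2}-t^{3})$, with $d_{k}=0$
for $k<0$. We use three known facts on finite MZVs. First, we have
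\begin{equation}\label{eq:upper}
\dim_{\Q}Z_{\A}(\HH_{k}^{1})\le d_{k-3}\qquad(k\ge1).
\end{equation}
This bound goes back to Akagi, Hirose, and Yasuda and to Jarossay; a proof is
given in \cite{Sek26}. Second, by \cite{Hof15},
\begin{equation}\label{eq:three}
\zeta_{\A}(3)=\zeta_{\A}(1,1,1)=0,\qquad
\zeta_{\A}(1,2)=-\zeta_{\A}(2,1)=(3B_{p-3}\bmod p)_{p},
\end{equation}
where $B_{n}$ is the Bernoulli number. Third, $B_{p-3}\not\equiv0\pmod p$ for
infinitely many primes $p$ \cite{Bac26}. The last two facts are needed only for
the upper bound.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $K\coloneqq\Q\oplus\bigoplus_{k\ge1}\ker(Z_{\A}|_{\HH_{k}^{1}})$, and let
$J\subset W$ be the ideal generated by $K^{\perp}$. By Lemma \ref{lem:dual},
the series to be estimated is the Hilbert series $A(t)$ of $W/J$. By
\eqref{eq:upper}, we may take $r_{j}=d_{j-3}$ in \eqref{eq:GS}. This gives
$A(t)P(t)\succeq1$, where
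\[
P(t)\coloneqq1-\frac{t}{1-t}+\frac{t^{3}}{1-t^{2}-t^{3}}
=\frac{(1-t-t^{2})^{2}}{(1-t)(1-t^{2}-t^{3})}.
\]
The series
\[
\frac{1}{P(t)}=\Bigl(1+\frac{t^{2}}{1-t-t^{2}}\Bigr)
\Bigl(1+t+\frac{t^{2}}{1-t-t^{2}}\Bigr)
\]
has non-negative coefficients. Multiplying by it, we get $A(t)\succeq1/P(t)$.
The pole of $1/P(t)$ nearest to the origin is the double pole $(\sqrt5-1)/2$,
which gives the stated order of growth.

By \eqref{eq:three} and $\zeta_{\A}(1,2)\ne0$, the ideal $J$ contains
$Y_{1}Y_{2}-Y_{2}Y_{1}$. Hence $W/J$ is spanned by the monomials that do not
contain $Y_{2}Y_{1}$. Two occurrences of $Y_{2}Y_{1}$ cannot overlap, so
inclusion--exclusion shows that these monomials have the generating series
\[
\Bigl(1-\frac{t}{1-t}+t^{3}\Bigr)^{-1}=\frac{1-t}{1-2t+t^{3}-t^{4}}.
\]
This series has non-negative coefficients, and its denominator is positive on
$[0,0.535]$. Its radius of convergence therefore exceeds $0.535>1/1.87$.
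\end{proof}

We now turn to real MZVs. For a Lie polynomial $f\in U$, let $D_{f}$ be the
derivation of $U$ with $D_{f}(X)=0$ and $D_{f}(Y)=[f,Y]$, and put
\[
s_{f}(u)\coloneqq D_{f}(u)+uf,\qquad\{f,g\}\coloneqq s_{f}(g)-s_{g}(f).
\]
The operation $\{\ ,\ \}$ is the Ihara bracket. Let
$\Phi\in\R\langle\langle X,Y\rangle\rangle$ be the series with
$\langle\Phi,w\rangle=Z_{\shuffle}(w)$ for all $w\in\HH$. We quote the
following consequence of the theory of mixed Tate motives over $\mathbb{Z}$;
see \cite[Sections 2 and 5]{DG05} and \cite[Section 2]{Bro12}. The conventions
in the literature differ from ours at most by the reversal of words and the
sign of $Y$.

\begin{thm}[Deligne--Goncharov]\label{thm:DG}
There are homogeneous Lie polynomials
$\sigma_{3},\sigma_{5},\sigma_{7},\ldots\in U$ of weights $3,5,7,\dots$ with
the following property. Let $\g$ be the Lie algebra that they generate under
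the Ihara bracket. Then
\begin{equation}\label{eq:DG}
\Phi=\exp(s_{\psi})\bigl(\gamma(2\pi iX,2\pi iY)\bigr)
\end{equation}
for some $\psi=\sum_{k}\psi_{k}$ with $\psi_{k}\in\g_{k}\otimes\C$ and some
$\gamma\in\Q\langle\langle X,Y\rangle\rangle$ that has constant term $1$ and no
terms of odd weight.
\end{thm}

Let $n_{k}$ be the dimension in weight $k$ of the free Lie algebra with one
generator in each odd weight at least three. Then $\dim\g_{k}\le n_{k}$, and
the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq:PBW}
\prod_{k\ge3}(1-t^{k})^{-n_{k}}
=\Bigl(1-\frac{t^{3}}{1-t^{2}}\Bigr)^{-1}=\frac{1-t^{2}}{1-t^{2}-t^{3}}.
\end{equation}
We write $\mathcal{Z}_{k}$ for the $\Q$-span of the MZVs of weight $k$. It
contains the values of $Z_{\ast}$ and $Z_{\shuffle}$ in weight $k$.

\begin{lem}\label{lem:psi}
We have $\psi_{k}\in\g_{k}\otimes\mathcal{Z}_{k}$ for all $k$. If $k\ge3$ is
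odd, then $\psi_{k}$ is congruent to a rational multiple of
$\zeta(k)\sigma_{k}$ modulo $\{\g,\g\}\otimes\C$.
\end{lem}

\begin{proof}
By \eqref{eq:DG}, each coefficient of $\Phi_{k}-\psi_{k}$ is a rational
polynomial of total weight $k$ in $\pi^{2}=6\zeta(2)$ and the coefficients of
the $\psi_{j}$ with $j<k$. Since
$\mathcal{Z}_{i}\mathcal{Z}_{j}\subset\mathcal{Z}_{i+j}$, the first assertion
follows by induction.

Every monomial of an element $f\in\g$ contains $Y$, so $s_{f}$ raises the
number of letters $Y$ by at least one. Setting $Y=0$ in \eqref{eq:DG} gives
$\gamma(X,0)=1$. Hence, modulo the monomials with at least two letters $Y$, we
have $\{\g,\g\}\equiv0$ and $\Phi\equiv\gamma(2\pi iX,2\pi iY)+\psi$. For odd
$k\ge3$, write $\psi_{k}\equiv c_{k}\sigma_{k}$ modulo $\{\g,\g\}\otimes\C$.
Pairing with $yx^{k-1}$, we get
$\zeta(k)=c_{k}\langle\sigma_{k},yx^{k-1}\rangle$. As $\zeta(k)\ne0$, this
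shows that $c_{k}\in\Q\zeta(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
For each $k$, choose $n_{k}$ elements that span $\g_{k}$, consisting of
$\sigma_{k}$ (when $k\ge3$ is odd) and elements of $\{\g,\g\}$. Express
$\psi_{k}$ in terms of them. By Lemma \ref{lem:psi}, we may take the
coefficient $c_{k}$ of $\sigma_{k}$ in $\Q\zeta(k)$.

By \eqref{eq:DG}, the space $\mathcal{Z}_{k}$ lies in the $\Q$-span of the
monomials of weight $k$ in $\pi^{2}$ and all these coefficients. By
\eqref{eq:PBW}, there are $d_{k}$ such monomials. Those that involve only
$\pi^{2},c_{3},c_{5},c_{7}$ belong to $R$. Hence
$K_{k}\coloneqq\{w\in\HH_{k}^{1}\mid Z_{\ast}(w)\in R\}$ has codimension at
most $r_{k}$ in $\HH_{k}^{1}$, where
\[
\sum_{k\ge1}r_{k}t^{k}=\frac{1}{1-t^{2}-t^{3}}
-\frac{1}{(1-t^{2})(1-t^{3})(1-t^{5})(1-t^{7})}.
\]
At $t=0.51$, the right-hand side is less than $1.647-1.628<0.02=2t-1$. Lemmas
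\ref{lem:dual} and \ref{lem:GS} now give
$\dim\CC^{\ast}(R)_{k}\ge0.49\cdot0.51^{-k}\ge0.49\cdot1.96^{k}$.
\end{proof}

That proof imposes one condition for each unwanted monomial. For
$R=\Q[\pi^{2},\zeta(3)]$ this is too many for \eqref{eq:small} to hold. The
next lemma shows that, for the shuffle product, it suffices to impose one
condition for each unwanted basis element of $\g$.

\begin{lem}\label{lem:key}
Let $I$ be a graded ideal of $\g$, and let $J$ be the two-sided ideal of $U$
generated by $I$. Then $s_{f}(J)\subset J$ for all $f\in\g$, and
$s_{g}(U)\subset J$ for all $g\in I$.
\end{lem}

\begin{proof}
Let $g\in I$. The derivation $D_{g}$ sends both $X$ and $Y$ into $J$, so
$D_{g}(U)\subset J$. This proves the second assertion. For $f\in\g$, we then
have
\[
D_{f}(g)=\{f,g\}+D_{g}(f)+fg-gf\in J,
\]
because $\{f,g\}\in I$. As $D_{f}$ is a derivation, it follows that
$D_{f}(J)\subset J$, and hence that $s_{f}(J)\subset J$.
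\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shuffle}]
Fix $m\ge4$. Let $R_{m}$ be the algebra generated by the MZVs of weight less
than $m$, and apply Lemma \ref{lem:key} to
$I\coloneqq\bigoplus_{k\ge m}\g_{k}$. The operators $s_{f}$ with $f\in\g$ act
on $U/J$, and those with $f\in I$ act as zero. Put
$\psi'\coloneqq\sum_{k<m}\psi_{k}$. Then \eqref{eq:DG} gives, in every weight,
\[
\Phi\equiv\exp(s_{\psi'})\bigl(\gamma(2\pi iX,2\pi iY)\bigr)
\pmod{J\otimes\C}.
\]
By Lemma \ref{lem:psi}, all coefficients on the right lie in $R_{m}$. Thus
$Z_{\shuffle}$ maps the graded subcoalgebra $J^{\perp}$ into $R_{m}$, that is,
$J^{\perp}\subset\CC^{\shuffle}(R_{m})$. By Lemma \ref{lem:GS}, we obtain
$\dim\CC^{\shuffle}(R_{m})_{k}\ge t^{-k}$ for all $k$ whenever $t\in(1/2,1)$
satisfies
\begin{equation}\label{eq:tail}
\sum_{j\ge m}n_{j}t^{j}\le2t-1.
\end{equation}

For (1), take $m=4$. Euler's formula $\zeta(1,2)=\zeta(3)$ shows that
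$R_{4}=\Q[\pi^{2},\zeta(3)]$. Since $n_{3}=1$, the identity \eqref{eq:PBW}
yields
\[
\sum_{j\ge4}n_{j}t^{j}\ \preceq\ \prod_{j\ge4}(1-t^{j})^{-n_{j}}-1
=\frac{(1-t^{2})(1-t^{3})}{1-t^{2}-t^{3}}-1=\frac{t^{5}}{1-t^{2}-t^{3}}.
\]
At $t=6/11$, the last series converges to $7776/86999$, which is less than
$7909/86999=2t-1$. So \eqref{eq:tail} holds.

For (2), choose $t\in(1/2,6/11]$ with $1/t\ge c$. The series
$\sum_{j}n_{j}t^{j}$ converges by the preceding estimate, so \eqref{eq:tail}
holds for all sufficiently large $m$. We take $R=R_{m}$ for such an $m$.
\end{proof}

\end{document}
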